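# Minimal Perfect Hashing Within a Constant Number of Bits of the Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** MorphisHash saves $\frac19\ln n-O(1)$ bits over ShockHash and takes exponential time to construct. We remove the entire remaining overhead, up to an additive constant, in expected time $O(n^2)$ and in the same model. Constant overhead is also attainable with sublogarithmic query time after polynomial construction time, or with constant query time after subexponential construction time. We also determine the sharp threshold in the MorphisHash theorem. Finally, we give two results without random hash functions. One is a deterministic polynomial-time construction with polylogarithmic overhead. The other is a deterministic construction of perfect hash families of size $e^n n^{O(1)}\log u$.

## 1. Introduction

### 1.1 Setting

Write $\log=\log_2$ and $[n]=\{0,\dots,n-1\}$. A *minimal perfect hash function* (MPHF) for a set $S\subseteq[u]$ of $n$ keys is a map $[u]\to[n]$ that is bijective on $S$. Put
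$$P_s=\frac{s!}{s^s},\qquad P_0=1,\qquad \mathrm{OPT}=\log\frac1{P_n}=n\log e-\tfrac12\log(2\pi n)+o(1).$$
One function is perfect for at most $(u/n)^n$ sets. So for $u\ge n^2$, a self-delimiting representation needs $\mathrm{OPT}-O(1)$ bits on average, even with shared randomness [6, 13]. The *overhead* of a scheme is its size minus OPT. It is always measured in total bits, not bits per key.

We use a word RAM whose words can hold a key. In the *random hash model*, used in [1, 2, 3], independent uniformly random hash functions take no space and are evaluated in constant time. We only use functions whose names fit in $O(1)$ words. The number $n$ is known, and queries may use $O(\log n)$ numerical constants that depend only on $n$. All proofs assume that $n$ is sufficiently large.

### 1.2 Previous results

**Brute force** has overhead $O(1)$, but tries about $e^n$ functions, and a query reads the whole representation.

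**ShockHash**, by Lehmann, Sanders and Walzer [2], takes time $(e/2)^n n^{O(1)}$, or about $1.166^n$ in its bipartite form. It searches for a seed whose cuckoo graph is a pseudoforest, and stores an orientation of that graph in about $n$ further bits.

**MorphisHash**, by Hermann [1], stores the orientation as $Hx$, where $H$ is a random $n\times b$ binary matrix. Its main theorem says that for $b=n-\frac19\ln n$, a suitable $x$ exists with probability $\Omega(1)$, conditional on the graph being a pseudoforest. This saves $\frac19\ln n-O(1)$ bits at a constant-factor slowdown.

**Consensus**, by Lehmann, Sanders, Walzer and Ziegler [3], has overhead $O(\varepsilon n)$, construction time $O(n/\varepsilon)$ and query time $O(\log(1/\varepsilon))$ for $\varepsilon\ge n^{-3/7}$. Its underlying method stores $m$ seeds with overhead $\varepsilon m+O(\log m)$. Applied level by level to one splitting tree, with $\varepsilon=1/n$, it gives overhead $O(\log^2 n)$ in polynomial time with $O(\log n)$ query time. Even for a single seed sequence, the bounds in [3] leave an $\Omega(\log m)$ term for every $\varepsilon$.

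For **constant query time**, the best overhead I know of is $O(n(\log\log n)^2/\log n+\log\log u)$, due to Hagerup and Tholey [5]. They do not need random hash functions. See [13, 14] for recent overviews.

A **perfect hash family** contains an MPHF for every $n$-subset of $[u]$. Families of size $e^n n^{O(1)}\log u$ exist [6], and this is optimal up to a factor $n^{O(1)}$ for $u\ge n^3$ [7]. The best deterministic construction I know of that runs in time comparable to its output size is due to Naor, Schulman and Srinivasan [8]. It has size $e^n n^{O(\log n)}\log u$.

### 1.3 New results

**Theorem 1.** *In the random hash model, for every set of $n$ keys one can construct an MPHF of expected size $\mathrm{OPT}+O(1)$ bits with any one of the following pairs of bounds.*

| | Expected construction time | Query time |
|---|---|---|
| (a) | $O(n^2)$ | $O(\log n)$ |
| (b) | $n^{2+o(1)}$ | $O(\log n/\log\log n)$ |
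| (c) | $O(2^{n^\delta})$, for any fixed $\delta>0$ | $O(1)$ |

*The function is always correct. The query bound holds for all keys simultaneously with probability $1-2^{-\Omega(n)}$.*

Each part improves on the MorphisHash theorem in space, construction time and query time. Part (b) improves both the overhead and the query time of the single-tree form of Consensus. Part (c) also gives a smaller overhead than [5] in almost linear time, in the random hash model.

**Corollary 2.** *In the random hash model, for every constant $a\geq1$, there is an MPHF with overhead $O(n/\log^a n)$, constant query time and expected construction time $n^{1+o(1)}$.*

The next theorem is the sharp form of the main theorem of [1]. Like that theorem, it concerns the non-bipartite scheme.

**Theorem 3.** *Let $\sigma$ be the probability that the MorphisHash system with $b=n-r$ is solvable, conditional on the graph being a pseudoforest. Then*
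$$\sigma\to1\ \text{ if }\ \frac{r-\frac14\ln n}{\sqrt{\ln n}}\to-\infty,\qquad \sigma\to0\ \text{ if }\ \frac{r-\frac14\ln n}{\sqrt{\ln n}}\to+\infty.$$
*Charge the logarithm of the expected number of trials for the seed, as in [1]. Then ShockHash with $n$ orientation bits has overhead $\frac14\log n+O(1)$. If $\sigma=\Omega(1)$, MorphisHash has overhead at least $0.11\ln n$ for large $n$.*

Thus the constant $\frac19$ can be raised to $\frac14$ and no further. Theorem 1 saves $\frac14\log n-O(1)\approx0.36\ln n$ bits over ShockHash, which is all that can be saved.

The last two theorems use no randomness.

**Theorem 4.** *Given $S\subseteq[u]$, a deterministic algorithm constructs in time $(n\log u)^{O(1)}$ an MPHF with overhead $O(\log^3n+\log\log u)$ and query time $O(\log^2n)$. The size includes all hash functions and constants.*

**Theorem 5.** *A perfect hash family of size $e^n n^{O(1)}\log u$ can be listed deterministically in time $e^n n^{O(1)}u\log u$.*

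These results are asymptotic, and the polynomial in Theorem 4 is very large. I do not obtain constant overhead, constant query time and polynomial construction time all at once.

## 2. Splitting trees

We use the recursive splitting of RecSplit [4], together with Stirling's bounds
$$\sqrt{2\pi s}\,e^{-s}\le P_s\le e\sqrt s\,e^{-s}\qquad(s\ge1).\tag{1}$$

Fix a fan-out $f\ge2$. For $j\in[f^d]$, the node $(d,j)$ at depth $d$ *owns* the output positions
$$\lfloor jn/f^d\rfloor,\ \dots,\ \lfloor (j+1)n/f^d\rfloor-1.$$
Its children are the nodes $(d+1,fj+i)$ for $i\in[f]$. Its *size* is the number of positions it owns, which is $\lfloor n/f^d\rfloor$ or $\lceil n/f^d\rceil$. The child that owns a given position is found with one division.

Only nodes of size at least 2 are split. There are fewer than $n$ such nodes, and they satisfy $f^d<n$. We may also *cut* the tree at some depth, giving each node there its single positions as children.

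Suppose that a node $v$ of size $s$ holds $s$ keys and that its children have sizes $s_j$. An *ideal split* sends each key independently to the child owning a uniformly random position of $v$. The split is *exact* if each child $j$ receives $s_j$ keys. This has probability
$$p_v=s!\prod_j\frac{(s_j/s)^{s_j}}{s_j!}=\frac{P_s}{\prod_jP_{s_j}},\qquad\text{and so}\qquad\prod_vp_v=P_n.\tag{2}$$
If all splits are exact, following a key down the tree computes an MPHF. A node with $f$ children has $p_v\ge(s+1)^{-(f-1)}$, because the exact vector of counts is the mode of the multinomial distribution.

Fix $O(\log n)$-bit fixed-point numbers $c_v\ge0$ with
$$|c_v-\log(1/p_v)|\le n^{-2},$$
depending only on the depth and size of $v$. Put $c_v=0$ for nodes of size at most 1. By (2), $|\sum_vc_v-\mathrm{OPT}|\le1/n$.

The sum of $c_v$ over consecutive nodes of one depth is computable in constant time, since their total size determines how many have each of the two sizes. Hence, with $O(1)$ constants per depth, prefix sums in breadth-first order take constant time.

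## 3. Storing many seeds with constant total loss

As in Consensus [3], the seeds will be overlapping windows of one bit string, found by backtracking. Backtracking needs surplus bits to keep many prefixes alive. We supply the surplus early and take it back at the end: the last steps receive no new bits and only select among the surviving prefixes.

Consider $m\le n^{O(1)}$ steps with *nominal costs* $0\le\gamma_i=O(\log n)$ and *slacks* $0\le\lambda_1\le\dots\le\lambda_m=O(\log n)$. Let $C_i=\gamma_1+\dots+\gamma_i$. Let $L$ be a nonnegative integer with $C_m-O(\log n)\le L\le C_m$, and put
$$B_0=0,\qquad B_i=\min\{L,\lceil C_i+\lambda_i\rceil\}.$$
Then $B_i$ is nondecreasing, $B_m=L$, and $|B_i-C_i|=O(\log n)$.

Given a width $w$, the $i$th *window* of $x\in\{0,1\}^L$ consists of its bits at the positions in $(\max\{0,B_i-w\},B_i]$. Step $i$ uses hash functions named by the step and by this window. Each step passes or fails, and whether $x$ passes the first $i$ steps depends on $x$ only through its first $B_i$ bits.

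For $x\ne x'$, let $I(x,x')$ be the set of steps at which their windows agree. A *run* is a maximal interval of steps in $I(x,x')$.

**Lemma 6.** *There is a width $w=O(\log n)$ for which the following holds. Suppose that, for some $\Gamma\ge1$:*

- **(W1)** *Every string passes all steps with the same probability $q$, and passes the first $i$ steps with probability at most $\Gamma2^{-C_i}$.*
- **(W2)** *Any two distinct strings both pass all steps with probability at most*
$$q^2\prod_{\text{runs }[a,b]}\Gamma\,2^{C_b-C_{a-1}}.$$
- **(W3)** $\Gamma\sum_i2^{-\lambda_i}\le1$.

*Put $\mu=2^Lq$. Then some string passes all steps with probability at least $\mu/(1+3\mu)$. Depth-first search over prefixes executes step $i$ at most $2\Gamma\,2^{\gamma_i+\lambda_i}$ times in expectation.*

*Proof.* The search executes step $i$ at most once for each $B_i$-bit prefix that passes the earlier steps. By (W1), the expected number of these prefixes is at most $\Gamma2^{B_i-C_{i-1}}\le2\Gamma2^{\gamma_i+\lambda_i}$.

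Take $w\ge\max_i(B_i-B_{i-1})$, and consider $x\ne x'$. The windows of a run $[a,b]$ cover the interval $(\max\{0,B_a-w\},B_b]$, on which $x$ and $x'$ agree. Different runs cover disjoint intervals, since otherwise the windows between them would agree too.

Define the *weight* of a run as $\Gamma2^{C_b-C_{a-1}-\ell}$, where $\ell$ is the length of the interval it covers. There are two cases.

- If $a=1$, then $\ell=B_b$. Since $x\ne x'$, we have $B_b<L$, and therefore $B_b\ge C_b+\lambda_b$. The weight is at most $\Gamma2^{-\lambda_b}$.
- If $a>1$, then $B_a>w$, since otherwise window $a$ would contain window $a-1$. So $\ell=w+B_b-B_a$. By (W3), $\Gamma\le n^{O(1)}$, so the weight is at most $n^{O(1)}2^{-w}$. Choose $w=O(\log n)$ to make this at most $1/(3m^2)$.

Fix $x$ and a set $I$. By disjointness, at most $2^L\prod_{\text{runs}}2^{-\ell}$ strings $x'$ have $I(x,x')=I$. Let $X$ be the number of strings that pass all steps. A set $I$ has at most one run with $a=1$, so summing (W2) over all sets $I$ that occur gives
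$$\mathbb E[X(X-1)]\le\mu^2\Bigl(1+\Gamma\sum_b2^{-\lambda_b}\Bigr)\Bigl(1+\frac1{3m^2}\Bigr)^{m^2}\le3\mu^2.$$
Hence $\Pr[X>0]\ge(\mathbb EX)^2/\mathbb EX^2\ge\mu/(1+3\mu)$. ∎

**Independent steps.** Suppose that a string which has passed the earlier steps passes step $i$ with a fixed probability $q_i$, conditional on all hash functions of the earlier steps. Suppose also that $\sum_i|\gamma_i-\log(1/q_i)|\le1$. Two strings then both pass step $i$ with conditional probability $q_i^2$ if their windows differ, and at most $q_i$ otherwise. So (W1) and (W2) hold with $\Gamma=2$ and $q=\prod_iq_i$.

**Restarts.** In each part of Theorem 1 we have $q\ge2^{-C_m-1}$ and take $L=\lfloor C_m\rfloor$. Then $\mu\ge1/4$, so a trial succeeds with probability at least $1/7$. We repeat with independent hash functions, and store the number of the first successful trial in Elias's gamma code.

This costs $O(1)$ expected bits and a constant factor in expected time. With probability $1-2^{-\Omega(n)}$, the trial number is at most $n$ and can be decoded in constant time.

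## 4. Proof of Theorem 1

We process nodes in breadth-first order and keep the keys in one array. An exact split rearranges the keys within the positions of its node. This preserves all earlier splits, so backtracking needs no undoing. By Section 2, a query can locate any window in constant time.

### 4.1 Slacks and running time for parts (a) and (b)

In these two parts, $f$ is a power of two, and a node $v$ has at most $f$ steps, of total nominal cost $c_v$. Thus $L\le\mathrm{OPT}+1$, which gives the space bound.

Give each step at depth $d$ the slack
$$\lambda=\tfrac14\lceil\log n\rceil+\tfrac34d\log f+\lambda_0.$$
(Varying the allowance with the cost of a step is also suggested in [3].) There are at most $f^{d+1}$ steps at depth $d$, so
$$\sum_i2^{-\lambda_i}\le2^{-\lambda_0}f\,n^{-1/4}\sum_{d:\,f^d<n}f^{d/4}=O(f2^{-\lambda_0}).$$
Hence (W3) holds with $2^{\lambda_0}=\Theta(f\Gamma)$.

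A step at a node of size $s=O(n/f^d)$ takes time $O(fs)$. Suppose that every step satisfies $2^\gamma\le\Lambda\sqrt s$. Then Lemma 6 bounds the expected time by
$$O(f^3\Gamma^2\Lambda)\sum_{d:\,f^d<n}f^d\,(n/f^d)^{3/2}\,n^{1/4}f^{3d/4}=O(f^3\Gamma^2\Lambda\,n^2).\tag{3}$$

### 4.2 Part (a)

Take $f=2$. Each node has one step, which performs an ideal split and passes if the split is exact. These are independent steps with $q_v=p_v$, so $\Gamma=2$. By (1) and (2), $1/p_v=O(\sqrt s)$, so $\Lambda=O(1)$. Equation (3) gives time $O(n^2)$. A query spends constant time at each of $O(\log n)$ depths. ∎

*Remark.* In the accounting of [1], the overhead can even be made $o(1)$. For $1/n\le\eta\le1$, choose $L$ so that $\mu=\Theta(\eta)$. Then $L$ plus the logarithm of the expected number of trials is at most $\mathrm{OPT}+\log(1+3\mu)=\mathrm{OPT}+O(\eta)$. The expected time is $O(n^2/\eta)$.

### 4.3 Part (b)

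Take $f=\Theta(\sqrt{\log n})$, so that the tree has depth $O(\log n/\log\log n)$. At depths with $n/f^d<\log^3n$, use one ideal split per node, as in part (a). There $2^\gamma=O((s+1)^f)=n^{o(1)}$.

At the other depths, number the children of a node $1,\dots,f$. Cut the node's interval of positions at the middle of each of the children $2,\dots,f-1$. This produces $f-1$ *cells*. Cell $j$ consists of a part of child $j$ and a part of child $j+1$, each of size $\Theta(s/f)$. The node has $f$ steps.

- Step 0 hashes each key to a uniformly random position of the node, and retains only the cell of that position. This step always passes.
- Step $j$, for $1\le j<f$, hashes each key of cell $j$ to a uniformly random position in that cell, and sends it to the child owning the position. It passes if child $j$ now has exactly $s_j$ keys.

For a fixed string, these steps together form an ideal split, and they all pass exactly when the split is exact. A query reads only two windows at the node. The construction executes a step in time $O(fs)$ by redoing the node's earlier steps.

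Put $t_j=s_j+\dots+s_f$. Given that the node's earlier steps pass, step $j\ge1$ passes with probability
$$\Pr[\mathrm{Bin}(t_j,s_j/t_j)=s_j]=\frac{P_{t_j}}{P_{s_j}P_{t_{j+1}}}=\Theta\bigl(\sqrt{f/s}\bigr),$$
by (1). The product of these probabilities is $p_v$.

Give step 0 nominal cost 0, and give each other step nominal cost $\gamma=c_v/(f-1)$. Then $2^{-\gamma}=\Theta(\sqrt{f/s})$. So (W1) holds with $q=P_n$ and $\Gamma=2^{O(f)}$.

To check (W2), fix $x\ne x'$ and put $I=I(x,x')$. Condition on the hash functions of the nodes before $v$, and suppose that both strings pass those nodes. If no step of $v$ lies in $I$, both strings pass $v$ with probability $p_v^2$. If every step of $v$ lies in $I$, the probability is at most $p_v\le p_v^2\,2^{c_v+n^{-2}}$.

Otherwise call $v$ *mixed*. By Chernoff's bound, every cell receives $\Omega(s/f)$ keys under both strings, except with probability
$$2f e^{-\Omega(s/f)}\le(s+1)^{-2f}\le p_v^2.$$
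Here we used $s\ge\lfloor\log^3n\rfloor$.

Outside this event, condition on the steps before step $j\ge1$. To pass step $j$, a string needs a binomial variable of variance $\Omega(s/f)$ to take one specified value. This has probability $O(\sqrt{f/s})=O(2^{-\gamma})$. If the step is not in $I$, the events for the two strings are conditionally independent. So both strings pass $v$ with probability at most
$$2^{O(f)}p_v^2\prod_{\text{steps }i\text{ of }v\text{ in }I}2^{\gamma_i}.$$
Every mixed node contains an endpoint of a run, so there are at most two mixed nodes per run. Multiplying over all nodes gives (W2) with $\Gamma=2^{O(f)}$.

Now $f$, $\Gamma$ and $\Lambda$ are all $n^{o(1)}$, so (3) gives time $n^{2+o(1)}$. ∎

### 4.4 Part (c)

Assume $\delta<1$ and take $f=\lceil n^{\delta/21}\rceil$. Cut the tree at the first depth $D$ with $n/f^D<f^{20}$, so that $D=O(1/\delta)$. *Inner* nodes have size $s\ge f^{20}$ and $f$ children. *Bottom* nodes have size $f^{19}\le s\le f^{20}$ and $p_v=P_s$. For inner nodes, (1) and (2) give
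$$\frac1{p_v}\ge\frac{(s/f)^{f/2}}{e\sqrt s}\ge(2f)^{8f}.\tag{4}$$

Besides its window, each node will store a *payload* of $M$ blocks of $\omega$ bits, where
$$\omega=10\lceil\log n\rceil,\qquad M=M_v=\lfloor c_v/\omega\rfloor-2.$$
We have $2\le M\le n$, and $M\le f$ at inner nodes.

As in MorphisHash, the payload is short enough that a solution is essentially unique. Each key reads only two random blocks, as in the retrieval structure of Dietzfelbinger and Walzer [12]. Similar payloads therefore give correlated splits, which the next lemma controls.

**Lemma 7.** *Let $Y$ be an ideal split at $v$, and put $p=p_v$. Obtain $Y'$ by independently keeping each key's child with probability $\rho\le1-1/M$, and resampling it otherwise. Then*
$$\Pr[Y'\text{ exact}\mid Y\text{ exact}]\le n\,p^{1-\rho}.$$

*Proof.* Fix an exact $Y$. The number of kept keys is $T\sim\mathrm{Bin}(s,\rho)$. Suppose that $t$ keys are kept, with $t_j$ of them in child $j$. Then $Y'$ is exact with probability $pR$, where
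$$R=\frac{s^t}{(s)_t}\prod_j\frac{(s_j)_{t_j}}{s_j^{t_j}}$$
and $(s)_t=s(s-1)\cdots(s-t+1)$.

At a bottom node, $R=s^t/(s)_t$. By (1),
$$\mathbb ER=\sum_{t=0}^s\frac{(s\rho)^t}{t!}(1-\rho)^{s-t}\le e^{s\rho}\le(e\sqrt s/p)^\rho\le n\,p^{-\rho}.$$

At an inner node with $t\ge1$, some child has $t_j/s_j\ge t/s$. Removing one kept key from that child divides $R$ by
$$\frac{1-(t_j-1)/s_j}{1-(t-1)/s}\le\frac{s-t+s/s_j}{s-t+1}\le1+\frac{2f}{s-t+1}.$$
Iterating gives $R\le(s/(s-t))^{2f}$ for $t<s$. For $t\le s-s/(2f)$, convexity of $\tau\mapsto-\ln(1-\tau)$ then gives $R\le e^{\beta t}$, where $\beta=4f\ln(2f)/s\le1$. By (4),
$$\mathbb Ee^{\beta T}\le e^{2\beta s\rho}=(2f)^{8f\rho}\le p^{-\rho}.$$

Finally, $\mathbb E[s-T]\ge s/M\ge s/f$. So Chernoff's bound gives
$$\Pr[T>s-s/(2f)]\le e^{-s/(8f)}\le(s+1)^{-f}\le p.$$
The probability in the lemma is therefore at most $p^{1-\rho}+p\le n\,p^{1-\rho}$. ∎

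**The step at a node.** Functions named by the node and its window hash each key $k$ to two independent uniform indices $i_1(k),i_2(k)\in[M]$. For a payload $y$, the key is then hashed to a position of the node by the function named
$$(\text{node},\ \text{window},\ y_{i_1(k)},\ y_{i_2(k)}).$$
For each fixed $y$, this is an ideal split. The step tries all payloads. It passes if some payload gives an exact split, and it then uses the first such payload.

Suppose that $y'$ agrees with $y$ in exactly $a<M$ blocks. Then their splits are distributed as in Lemma 7, with $\rho=(a/M)^2$. Given that $y$ is exact, the expected number of exact payloads $y'$ of this kind is at most
$$\binom Ma\,2^{\omega(M-a)}\,n\,p^{1-(a/M)^2}.\tag{5}$$
We have $p\le2^{-\omega(M+1)}$. For $a=0$, (5) is therefore at most $n2^{-\omega}$. For $0<a<M$, put $a'=\min\{a,M-a\}$. Then (5) is at most
$$n\binom Ma2^{-\omega a(M-a)/M}\le n\,(M2^{-\omega/2})^{a'}\le n^{1-4a'}.$$
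The sum over all $a$ is $O(n^{-3})$.

So the number $Z$ of exact payloads satisfies $\mathbb EZ^2\le(1+O(n^{-3}))\,\mathbb EZ$. The first and second moment bounds show that the step passes with probability
$$q_v=(1-O(n^{-3}))\,2^{\omega M}p_v.$$
By symmetry, this probability does not depend on which $s$ keys the node holds.

**Space and time.** Give the step nominal cost $\gamma_v=c_v-\omega M_v\in[2\omega,3\omega)$ and slack $\lceil\log 2n\rceil$. Then $|\gamma_v-\log(1/q_v)|=O(n^{-2})$. The steps are independent in the sense of Section 3, and Lemma 6 applies.

We store the successful string and its payloads. Together they occupy
$$L+\sum_v\omega M_v\le\sum_vc_v\le\mathrm{OPT}+1$$
bits. Payload offsets are computed in the same way as the prefix sums in Section 2. A query reads one window and two blocks at each of $D+1=O(1)$ nodes.

The search executes $n^{O(1)}$ steps in expectation. Each takes time $O(n/p_v)$, and $1/p_v\le\max\{(n+1)^f,e^{f^{20}}\}$. The total is $O(2^{n^\delta})$. ∎

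### 4.5 Proof of Corollary 2

Put $k=\log^{a+1}n$ and hash the keys into $\lceil n/k\rceil$ buckets. Apply Theorem 1(c) to each bucket, with $\delta=1/(2a+2)$. Start again if some bucket has more than $2k$ keys or needs more than $n$ trials. This happens with probability $o(1)$.

For each bucket, store its size, output offset, address, trial number and $O(1)$ constants. This takes $O(\log n)$ bits per bucket. Since $\log(1/P_s)\le s\log e$, the total size is $n\log e+O(n\log n/k)$. The expected time is $n\,2^{O(\sqrt{\log n})}$. ∎

## 5. The sharp threshold for MorphisHash: proof of Theorem 3

Each key $k$ is an edge joining two independent uniform positions $h_0(k),h_1(k)\in[n]$. Let $\mathcal Y$ be the set of vectors $y\in\mathbb F_2^S$ for which $k\mapsto h_{y_k}(k)$ is bijective. The MorphisHash system is solvable exactly when $Hx\in\mathcal Y$ for some $x\in\mathbb F_2^b$.

Let $F$ be the event that the graph is a pseudoforest, meaning that every component has exactly one cycle. Let $\kappa$ be the number of components. Each cycle, including a loop or a double edge, allows two choices. So $|\mathcal Y|=2^\kappa\mathbf 1_F$.

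As in [1], we compare the graph with a random map. A fixed $y$ lies in $\mathcal Y$ with probability $P_n$. Given this, send each position to the other endpoint of the key placed there. The result is a uniformly random map $[n]\to[n]$ with the same components. Let $\psi$ be the probability generating function of the number of components of such a map. Summing over $y$ gives
$$\mathbb E[z^\kappa\mathbf 1_F]=\mathbb E\bigl[|\mathcal Y|\,(z/2)^\kappa\bigr]=2^nP_n\,\psi(z/2).\tag{6}$$

A random map induces a uniform permutation on its $K$ cyclic points, and the classical distribution of $K$ is
$$\Pr[K=k]=\frac kn\prod_{i=1}^{k-1}\Bigl(1-\frac in\Bigr).$$
This probability is at most $(k/n)e^{-k(k-1)/(2n)}$, and it is at least $k/(2n)$ for $k\le\sqrt n$. Hence, uniformly for $z\in[\frac14,1]$,
$$\psi(z)=\mathbb E\prod_{i=1}^K\Bigl(1+\frac{z-1}i\Bigr)=\Theta(\mathbb EK^{z-1})=\Theta\bigl(n^{(z-1)/2}\bigr).$$
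Substituting into (6) gives, uniformly for $z\in[\frac12,2]$,
$$\Pr[F]=\Theta(2^nP_nn^{-1/4}),\qquad\mathbb E[z^\kappa\mid F]=\Theta\bigl(n^{(z-1)/4}\bigr).\tag{7}$$
Markov's inequality with $z=e^{\pm1/\sqrt{\ln n}}$ now yields
$$\Pr\bigl[\,|\kappa-\tfrac14\ln n|\ge\tau\sqrt{\ln n}\ \big|\ F\bigr]=O(e^{-\tau}).\tag{8}$$

Fix a pseudoforest. The vectors $Hx$ for $x\ne0$ are uniform and pairwise independent. The expected number of nonzero solutions is $\nu=(2^b-1)2^{\kappa-n}$, which is $\Theta(2^{\kappa-r})$ for $b\ge1$. So a nonzero solution exists with probability between $\nu/(1+\nu)$ and $\nu$. Conditional on $F$, the vector $x=0$ is a solution with probability $P_n/\Pr[F]=o(1)$. Together with (8), this proves the threshold.

By (7), ShockHash has overhead $n-\log\Pr[F]-\mathrm{OPT}=\frac14\log n+O(1)$. MorphisHash has overhead $\frac14\log n-r+\log(1/\sigma)+O(1)$. If $\sigma=\Omega(1)$, the threshold forces $r\le(\frac14+o(1))\ln n$. The last claim follows because $(\log e-1)/4>0.11$. ∎

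## 6. A deterministic construction: proof of Theorem 4

The construction adds short payloads to Nisan's generator, and fixes its hash functions one layer at a time, as in [11].

**Universe reduction.** By Fredman, Komlós and Szemerédi [10], there are a prime $r=O(n^2\log u)$ and a multiplier $\alpha<r$ such that $k\mapsto(\alpha k\bmod r)\bmod n^2$ is injective on $S$. We find them by exhaustive search and store them in $O(\log n+\log\log u)$ bits. So assume $S\subseteq[2^J]$, where $J=\lceil2\log n\rceil$.

**Mixers.** Fix a prime $Q\in[n^{21},2n^{21}]$. A *mixer* is a pair $g=(g_0,g_1)$ of polynomials in $\mathbb F_Q[z,y]$ of total degree at most 3. It takes $O(\log n)$ bits and is evaluated in constant time. The values of a random mixer at any four distinct points are independent and uniform in $\mathbb F_Q^2$, because a product of three affine forms can vanish at three of the points and not at the fourth.

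**Label trees.** We use the binary splitting tree and treat its depths in order. At depth $d$, the key set $K_j$ of each node $(d,j)$ is already fixed. Form an auxiliary complete binary tree of height $d+J$, whose leaves are the pairs $(j,k)\in[2^d]\times[2^J]$. Its vertices at depth $d$ correspond to the nodes $(d,j)$.

Each layer of this tree has one mixer. Each vertex $a$ of depth less than $d$ stores a payload $y_a\in[2^{\ell_a}]$, and all other vertices have $y_a=0$. We store a *label* in $\mathbb F_Q$ for the root. A vertex $a$ with label $z$ gives its children $a0$ and $a1$ the labels $g_0(z,y_a)$ and $g_1(z,y_a)$.

Suppose that node $(d,j)$ has size $s\ge2$ and that its left child has size $s_1$. A key $k\in K_j$ goes left if the label of leaf $(j,k)$, read as an integer in $[Q]$, is less than $\lfloor Qs_1/s\rfloor$. We choose the mixers from the bottom up.

**The lower $J$ layers.** Let $N_a(z)$ be the number of keys below $a$ that go left when $a$ has label $z$. Then
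$$N_a(z)=N_{a0}(g_0(z,0))+N_{a1}(g_1(z,0)).$$
Let $\pi_a$ be the distribution of $N_a(z)$ for uniform $z$. For a random mixer, $\pi_a(t)$ has mean $(\pi_{a0}*\pi_{a1})(t)$ and variance at most $1/Q$.

A layer has at most $n$ vertices with keys below them, and $0\le t\le n$. By Chebyshev's inequality and a union bound, one mixer makes all these deviations at most $n^{-9}/2$. Then $\|\pi_a-\pi_{a0}*\pi_{a1}\|_1\le n^{-8}$ throughout the layer.

These errors add under convolution, as do the rounding errors of at most $2/Q$ at the leaves. The subtree of a vertex $v$ at depth $d$ has at most $4n^2$ vertices. So $\pi_v$ is within $4n^{-6}$ of $\mathrm{Bin}(s,s_1/s)$. Since $p_v\ge1/(n+1)$, the fraction of labels that split $v$ exactly is at least
$$(1-2n^{-2})\,2^{-c_v}.\tag{9}$$
For nodes of size at most 1, every label counts as exact.

**The upper $d$ layers.** For a vertex $a$ of depth at most $d$, let $C_a$ be the sum of $c_v$ over the depth-$d$ vertices in its subtree. Put
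$$T_a=\max\{0,\lfloor C_a\rfloor-J\},\qquad\rho_a=2^{T_a-C_a}.$$
At depth $d$ we have $T_a=0$. At smaller depths, put $\ell_a=T_a-T_{a0}-T_{a1}$. The definitions give
$$0\le\ell_a\le J+1,\qquad\rho_a=2^{\ell_a}\rho_{a0}\rho_{a1},\qquad\rho_a>2^{-J-1},$$
and $\rho_a\le n^{-2}$ whenever $\ell_a>0$.

Let $G_a$ be the set of labels of $a$ for which some choice of payloads in its subtree makes all splits below $a$ exact. Define $\varepsilon_a=2n^{-2}$ at depth $d$, and $\varepsilon_a=\varepsilon_{a0}+\varepsilon_{a1}+2n^{-2}$ at smaller depths. Then $\varepsilon_a\le4/n$. We claim that the mixers can be chosen so that
$$|G_a|/Q\ge(1-\varepsilon_a)\rho_a.\tag{10}$$

At depth $d$, this is (9). For the inductive step, choose a set $E\subseteq G_{a0}\times G_{a1}$ with exactly $\lceil(1-\varepsilon_{a0}-\varepsilon_{a1})\rho_{a0}\rho_{a1}Q^2\rceil$ elements. For a random mixer, put
$$W_z=\bigl|\{y\in[2^{\ell_a}]:g(z,y)\in E\}\bigr|,\qquad V_z=W_z-\binom{W_z}2.$$
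Then $V_z\le\mathbf 1[z\in G_a]$. The mean $\nu$ of $W_z$ satisfies $(1-\varepsilon_{a0}-\varepsilon_{a1})\rho_a\le\nu\le\rho_a$. If $\ell_a=0$, then $\mathbb EV_z=\nu$. Otherwise $\mathbb EV_z\ge\nu-\nu^2/2\ge(1-n^{-2})\nu$.

Each $V_z$ is a quadratic polynomial in the indicators $\mathbf 1[g(z,y)\in E]$. By four-wise independence, the $V_z$ are pairwise uncorrelated. Also $|V_z|\le4^{\ell_a}=O(n^4)$, so their average has variance $O(n^8/Q)$. It falls more than $n^{-2}\rho_a=\Omega(n^{-4})$ below its mean with probability $O(n^{16}/Q)$. A union bound over the at most $n$ vertices of the layer proves (10).

**Space and time.** By (10), the root has a label in its set $G_a$. We choose such a label and then choose the payloads from the top down. There are only polynomially many labels and mixers, so all tables $N_a$ and $G_a$, and suitable mixers, are found by exhaustive search in polynomial time.

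Store the payloads in preorder. The subtree of $a$ occupies exactly $T_a$ bits, and $T_a$ is computable in constant time by Section 2. So a query descends one label tree in time $O(\log n)$.

The payloads for depth $d$ occupy at most $\sum_jc_{(d,j)}$ bits. The mixers, root label and constants add $O(\log^2n)$ bits. Summing over the $O(\log n)$ depths proves the theorem. ∎

## 7. Perfect hash families: proof of Theorem 5

As in [8], we split the keys into $O(\log n)$ blocks and construct functions for the blocks greedily. That construction loses a polynomial factor per block. We lose only a constant factor per block, together with one polynomial factor shared by all blocks.

By [8, 9], one can list in time $n^{O(1)}u\log u$ a family of $n^{O(1)}\log u$ maps $[u]\to[n^2]$ such that every $n$-set is mapped injectively by some member. So it suffices to treat the universe $[n^2]$.

**Blocks.** Put $t=\lceil20\log n\rceil$. Take a family of $n^{O(1)}$ maps $g:[n^2]\to[t]$ with pairwise collision probability at most $1/t$ [15]. For any $n$-set $S$, the block sizes $n_i=|S\cap g^{-1}(i)|$ satisfy $\mathbb E\sum_in_i^2\le n+n^2/t$. So for some $g$,
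$$\sum_i(n_i-n/t)^2\le n.$$

Call an integer vector with sum $n$ *balanced* if it satisfies this inequality. Its entries lie in $[n/(2t),2n/t]$, and $\sum_i|n_i-\lfloor n/t\rfloor|\le\sqrt{nt}+t$. The number of balanced vectors is therefore at most
$$2^t\binom{\lfloor\sqrt{nt}\rfloor+2t}{t}\le2^{O(t)}(n/t)^{t/2}.\tag{11}$$

**Functions for one block size.** Fix an integer $s\in[n/(2t),2n/t]$. Let $\mathcal K$ be the collection of $s$-subsets of $[n^2]$, so that $|\mathcal K|\le2^{n/5}$. Take a prime $r\in[n^2,2n^2]$. Let $\mathcal H$ consist of the polynomials of degree less than $s$ over $\mathbb F_r$, with their values reduced modulo $s$. Then $|\mathcal H|\le2^{n/4}$.

Say that a function *covers* $K$ if it is bijective on $K$. By $s$-wise independence, a random member of $\mathcal H$ covers a given $K$ with probability at least $P_s(1-s/r)^s\ge P_s/2$. So for any weights on the sets, a *batch* of $\lceil4/P_s\rceil$ greedily chosen functions covers at least three quarters of the weight.

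Start with all weights equal to 1, and build $n$ *rows* of batches. In row $\theta$, repeatedly add a greedy batch for the sets not yet covered in that row, until all sets are covered. Let $j_\theta(K)\ge1$ be the index of the first batch of the row that covers $K$. After finishing the row, multiply the weight of each $K$ by $2^{j_\theta(K)}$.

Each row multiplies the total weight by at most $\sum_{j\ge1}2^j4^{-(j-1)}=4$. So the total weight never exceeds $8^n$. Every weight is at least 1, so each row has $O(n)$ batches. The final weight of $K$ is $2^{\sum_\theta j_\theta(K)}$, and hence
$$\sum_\theta j_\theta(K)\le3n\qquad\text{for every }K\in\mathcal K.\tag{12}$$
Building the rows takes time $n^{O(1)}e^s|\mathcal H||\mathcal K|$ for each $s$, which is $O(2^n)$ in total.

**The family.** A member is specified by the following data:

1. a map $g$, a balanced vector $(n_i)$, and one row number $\theta$;
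2. positive integers $j_i$, for $i\in[t]$, with sum at most $3t$;
3. for each $i$, a function $\phi_i$ from batch $j_i$ of row $\theta$ for size $n_i$.

It maps a key $k$ with $g(k)=i$ to $\sum_{l<i}n_l+\phi_i(k)$.

Given $S$, choose $g$ so that its blocks $K_i$ have balanced sizes. Summing (12) over the blocks shows that some row $\theta$ has $\sum_ij_\theta(K_i)\le3t$. So the family contains an MPHF for $S$.

There are at most $8^t$ choices in item 2. By (1), the number of choices in item 3 is at most
$$\prod_i O\bigl(e^{n_i}/\sqrt{n_i}\bigr)\le2^{O(t)}\,e^n\,(n/t)^{-t/2}.$$
The last factor cancels the factor $(n/t)^{t/2}$ in (11). Since $t=O(\log n)$, the family has size $e^nn^{O(1)}$. Listing its members and composing them with the universe reduction gives the stated size and time. ∎

## References

1. S. Hermann. MorphisHash: Improving space efficiency of ShockHash for minimal perfect hashing. ESA 2025. arXiv:2503.10161.
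2. H.-P. Lehmann, P. Sanders, S. Walzer. ShockHash: Near optimal-space minimal perfect hashing beyond brute-force. arXiv:2310.14959.
3. H.-P. Lehmann, P. Sanders, S. Walzer, J. Ziegler. Combined search and encoding for seeds, with an application to minimal perfect hashing. ESA 2025. arXiv:2502.05613.
4. E. Esposito, T. Mueller Graf, S. Vigna. RecSplit: Minimal perfect hashing via recursive splitting. ALENEX 2020.
5. T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
6. K. Mehlhorn. On the program size of perfect and universal hash functions. FOCS 1982.
7. M. Fredman, J. Komlós. On the size of separating systems and families of perfect hash functions. *SIAM J. Algebraic Discrete Methods* 5, 1984.
8. M. Naor, L. Schulman, A. Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.
9. N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42, 1995.
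10. M. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM* 31, 1984.
11. N. Nisan. Pseudorandom generators for space-bounded computation. *Combinatorica* 12, 1992; and RL ⊆ SC, STOC 1992.
12. M. Dietzfelbinger, S. Walzer. Constant-time retrieval with $O(\log m)$ extra bits. STACS 2019.
13. H.-P. Lehmann, T. Mueller, R. Pagh, G. E. Pibiri, P. Sanders, S. Vigna, S. Walzer. Modern minimal perfect hashing: A survey. arXiv:2506.06536.
14. Y. S. Hu, W. Kuszmaul, J. Liang, R. Zhou. Tight lower bounds for value-dynamic retrieval. arXiv:2611.36873.
15. J. L. Carter, M. Wegman. Universal classes of hash functions. *J. Comput. Syst. Sci.* 18, 1979.
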